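\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Cyclic gradients in $L^2$]{Cyclic Gradients in $L^2$ and Voiculescu's Question for Log-Concave Tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voiculescu asked whether conjugate variables are $L^2$-limits of cyclic gradients of noncommutative polynomials. Mai and Speicher proposed to derive this from the integrability condition $\partial_i\omega_j=\sigma(\partial_j\omega_i)$. We prove that this condition characterizes the $L^2$-closure of the cyclic gradients for every tuple whose conjugate variables are Lipschitz with nonnegative Jacobian. Neither a potential nor a matrix model is assumed. For a strictly positive Jacobian we obtain an approximation estimate with optimal constants. We deduce a positive answer to Voiculescu's question for all these tuples, for their limits in distribution, and for the semicircular perturbations of the limits. Without a lower bound close to zero, the integrability condition is not sufficient.
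\end{abstract}
\maketitle

\section{INTRODUCTION}

The cyclic gradient links the two basic descriptions of a regular noncommutative law, by a potential and by conjugate variables.

Let $A=\C\langle x_1,\dots,x_n\rangle$, let $\partial_j:A\to A\otimes A$ and $\D_j:A\to A$ be the noncommutative and the cyclic derivatives, and let $\sigma$ be the flip on $A\otimes A$. The cyclic gradients in $A^n$ were characterized by Voiculescu \cite{Voi00}. Mai and Speicher \cite[Theorem 1.1]{MS} showed that $\omega\in A^n$ is a cyclic gradient if and only if
\begin{equation}\label{eq:int}
\partial_i\omega_j=\sigma(\partial_j\omega_i)\qquad\text{for $i,j=1,\dots,n$.}
\end{equation}

Classically, a curl-free $L^2$ vector field on a convex domain is a gradient. We prove a free version of this fact. Let $X=(X_1,\dots,X_n)$ be selfadjoint generators of a tracial von Neumann algebra $(M,\tau)$, and let $G(X)$ be the closure of $\{(\D q)(X)\mid q\in A\}$ in $L^2(M)^n$. Voiculescu \cite{Voi00} asked whether the conjugate system $\xi$ of $X$, when it exists, belongs to $G(X)$. The same question arises in the large deviation bounds of \cite{CDG01}. Dabrowski \cite[Lemma 36]{Dab14} proved that $\xi$ satisfies \eqref{eq:int} if its entries lie in the domain $H^1$ of the closed free gradient. Mai and Speicher \cite[Remark 1.2]{MS} therefore suggested extending their theorem to $L^2$, and guessed that $\xi\in G(X)$ for such differentiable $\xi$.

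Following \cite{Dab14}, the conjugate variables are called \emph{Lipschitz} if they lie in $H^1$ and their Jacobian $K=(\partial_k\xi_j)_{j,k}$ belongs to $M_n(M\bar\otimes M^{\mathrm{op}})$. Then $K$ is selfadjoint. The inequality $K\ge c$ is the curvature condition $CD(c,\infty)$ of Diez \cite{Die26a,Die26b}, who records the Lipschitz case of Voiculescu's question as a conjecture. We write $C_P$ for the free Poincar\'e constant of $X$; see Section \ref{subsec:conj}.

\begin{theorem}\label{thm:main}
Let $X$ have Lipschitz conjugate variables with $K\ge0$ or, more generally, with $K\ge-\varepsilon$, where $0\le5\varepsilon C_P<1$. For $\omega\in L^2(M)^n$, the following are equivalent:
\begin{enumerate}
\item $\omega\in G(X)$.
\item $\omega$ satisfies \eqref{eq:int} weakly, that is, $\langle\omega_j,\partial_i^*u\rangle=\langle\omega_i,\partial_j^*\sigma(u)\rangle$ for all $u\in A\otimes A$ and all $i,j$.
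\end{enumerate}
In particular, $\xi\in G(X)$.
\end{theorem}

For a strictly positive Jacobian, we have an optimal quantitative statement.

\begin{theorem}\label{thm:sharp}
Let $X$ have Lipschitz conjugate variables with $K\ge c>0$. For all $\omega\in(H^1)^n$ and $m\ge1$, there is $q\in A$ of degree at most $m$ such that
$$\|\omega-\D q\|^2\le\frac1{4c}\sum_{i,j}\|\partial_i\omega_j-\sigma(\partial_j\omega_i)\|^2+\frac1{4cm}\sum_{i,j}\|\partial_i\omega_j+\sigma(\partial_j\omega_i)\|^2 .$$
In particular, there are polynomials $V_m$ of degree at most $m$ with $\|\xi-\D V_m\|^2\le\frac1{cm}\sum_{i,j}\|\partial_i\xi_j\|^2$.
\end{theorem}

Our estimates do not involve the norm of $K$, and so they survive limits in which all regularity is lost. We call $X$ \emph{log-concave} if it is the limit in distribution of a norm-bounded sequence of tuples having Lipschitz conjugate variables with $K\ge0$.

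\begin{theorem}\label{thm:heat}
Let $X$ be log-concave and let $S$ be a standard semicircular $n$-tuple free from $X$. For every $t>0$, the conjugate system of $X+\sqrt tS$ belongs to $G(X+\sqrt tS)$. The same holds for $t=0$ whenever $X$ has finite free Fisher information.
\end{theorem}

The entropy $\chi^{**}$ of \cite{CDG03} is defined like $\chi^*$, with the conjugate systems of the semicircular perturbations replaced by their projections onto $G$. Hence $\chi^{**}=\chi^*$ for log-concave tuples.

\begin{remark}
The earlier positive answers known to us either start from a potential or build one from an explicit series. They cover polynomial conjugate variables \cite{Voi00}, the $q$-Gaussians \cite{MiS23}, and laws obtained from a given uniformly convex and semiconcave potential \cite{Jek20}. For semicircular systems, $G(X)$ and its complement can be computed on the Fock space \cite{Voi02,IM23}. Under $K\ge c>0$, Diez \cite{Die26b} obtained compactness of the resolvent and an embedding into a free group factor, but no potential.

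The difficulty is that the usual Bochner argument for vector fields lets $K$ act on $L^2(M)^n$ by $(a\otimes b)\sharp\omega=a\omega b$. This action is not defined for elements of $M\bar\otimes M^{\mathrm{op}}$, and it is not controlled by $K\ge0$. We replace $\omega$ by a finite sequence of cyclically symmetric tensors, which stand for its higher derivatives. On these, $K$ only acts on two different tensor legs. A suitable choice of weights then forces the approximant to be a polynomial. The scheme is that of H\"ormander's weighted $L^2$ method \cite{Hor} and of the Bakry--\'Emery argument, applied to a jet complex of Spencer type. The analytic input is Dabrowski's commutation formula \cite{Dab14}. The case $m=1$ of Theorem \ref{thm:sharp} is the free Lichnerowicz inequality of \cite{Die26a}, and the case $m=2$ is a free relative of an inequality in \cite{CFM04}.
\end{remark}

We do not decide Voiculescu's question without a curvature assumption. The next statement shows that neither \eqref{eq:int} nor differentiability offers a shortcut to it.

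\begin{proposition}\label{prop:limits}\leavevmode
\begin{enumerate}
\item There are a pair $X$ with Lipschitz conjugate variables and an element $\omega\in(H^1)^2$ which satisfies \eqref{eq:int} but does not lie in $G(X)$.
\item If $\xi\in G(X)$ holds for all $n$-tuples with $\xi\in(H^1)^n$, then it holds for all $n$-tuples with finite free Fisher information.
\end{enumerate}
\end{proposition}

\begin{example}
Let $X$ be a standard semicircular pair, so that $K=1$. The field $\omega=(-X_2,X_1)$ is orthogonal to $G(X)$, and both sides in Theorem \ref{thm:sharp} equal $2$ for the best $q$. Next let $\omega=(u_m(X_1),0)$, where $u_m$ is the orthonormal Chebyshev polynomial of degree $m$. It is orthogonal to all fields of smaller degree, and $\partial_1u_m=\sum_{p<m}u_p\otimes u_{m-1-p}$. Now both sides equal $1$. So neither constant can be improved.
\end{example}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:calculus} develops the calculus of the divergence in $L^2$. Section \ref{sec:jets} contains the weighted estimate on which everything rests. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:char}, Theorem \ref{thm:heat} in Section \ref{sec:heat}, and Proposition \ref{prop:limits} in Section \ref{sec:limits}.

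\section{PRELIMINARIES}\label{sec:prelim}

\subsection{Derivatives and conjugate variables}\label{subsec:conj}

Polynomials are evaluated at $X$ whenever a norm or an inner product is taken, unless another tuple is indicated. The norm $\|\cdot\|$ of a vector is its Hilbert space norm, and $\|\cdot\|_\infty$ is the operator norm. Put $N=M\bar\otimes M^{\mathrm{op}}$, with product $(a\otimes b)\sharp(a'\otimes b')=aa'\otimes b'b$, and identify $L^2(N)=L^2(M)\otimes L^2(M)$.

Applying $\id\otimes\tau$ to $p\otimes1-1\otimes p=\sum_j\partial_jp\,\sharp\,(x_j\otimes1-1\otimes x_j)$ gives
\begin{equation}\label{eq:poincare}
p-\tau(p)=\Lambda\partial p,\qquad \Lambda u:=\sum_j(\id\otimes\tau)\big(u_j\sharp(X_j\otimes1-1\otimes X_j)\big).
\end{equation}
The operator $\Lambda:L^2(N)^n\to L^2(M)$ is bounded and sends polynomial tensors to polynomials. In particular, the best constant $C_P$ in Voiculescu's inequality $\|p-\tau(p)\|^2\le C_P\|\partial p\|^2$ is at most $4\sum_j\|X_j\|_\infty^2$.

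The conjugate variables are the vectors $\xi_j\in L^2(M)$ with $\tau(\xi_jp)=(\tau\otimes\tau)(\partial_jp)$ for all $p\in A$. Suppose that they exist. Then evaluation at $X$ is injective \cite{MSW17}. With $R_j=(\id\otimes\tau)\partial_j$ and $L_j=(\tau\otimes\id)\partial_j$, we have
\begin{equation}\label{eq:adjoint}
\partial_j^*(a\otimes b)=a\xi_jb-(R_ja)b-aL_jb\qquad(a,b\in A)
\end{equation}
by \cite[Proposition 4.3]{Voi98}. So $\partial:L^2(M)\to L^2(N)^n$ is closable. We keep the letter $\partial$ for its closure, whose domain is $H^1$, and put $\Delta=\partial^*\partial$. By the theory of Dirichlet forms \cite{DL92}, $M\cap H^1$ is a $*$-algebra on which $\partial$ is a real derivation, and $(1+\Delta)^{-1}M\subseteq M$.

\subsection{Tensor powers}

Put $\HH=L^2(M)^n=\C^n\otimes L^2(M)$. An element of $\HH\otimes\HH$ is an $n\times n$ array in $L^2(N)$, and we define
$$d:\HH\to\HH\otimes\HH,\qquad(d\omega)_{ij}=\partial_j\omega_i.$$
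Thus $d=\id_{\C^n}\otimes\partial$. Operators on $L^2(M)$ and $L^2(N)^n$ act on $\HH$ and $\HH\otimes\HH$ in the same way, by ignoring the first index.

We write $d_l:\HH^{\otimes k}\to\HH^{\otimes(k+1)}$ for $d$ applied to the $l$-th factor. On polynomials, coassociativity of $\partial$ says that $d_1d=d_2d$. So the iterates $d^k:A^n\to\HH^{\otimes(k+1)}$ are unambiguous. Let $\Delta^{(k)}=\sum_{l=1}^kd_l^*d_l$, and let $\W_k$ be its form domain. Polynomial tensors are dense in $\W_k$.

Define the rotation $\varrho$ of $\HH^{\otimes k}$ and the projection $P$ onto its fixed vectors by
$$\varrho(y_1\otimes\dots\otimes y_k)=y_2\otimes\dots\otimes y_k\otimes y_1,\qquad P=\frac1k\sum_{l=0}^{k-1}\varrho^l.$$
Fixed vectors are called \emph{cyclic}. Both operators commute with $\Delta^{(k)}$. Since $(\varrho\,d\omega)_{ij}=\sigma(\partial_i\omega_j)$, condition \eqref{eq:int} says that $d\omega$ is cyclic.

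\section{DIFFERENTIAL CALCULUS IN $L^2$}\label{sec:calculus}

In Sections \ref{sec:calculus} to \ref{sec:char}, $X$ has Lipschitz conjugate variables. We let $K$ act on $L^2(N)^n$ by $(Ku)_k=\sum_ju_j\sharp\partial_k\xi_j$. Put $\kappa=\|K\|_\infty$ and $\LL=\Delta^{(2)}+K$, a selfadjoint operator on $\dom\Delta^{(2)}$.

\subsection{The divergence}

The adjoint $\partial^*$ satisfies the defining identity of a divergence from \cite{MS}, with $K$ in place of the identity matrix.

\begin{lemma}\label{lem:div}
On polynomial elements of $\HH\otimes\HH$,
\begin{equation}\label{eq:div}
dd^*=d_1^*d_2+d_2^*d_1+K.
\end{equation}
Moreover:
\begin{enumerate}
\item $\W_2\subseteq\dom d^*$, and $\|d^*u\|^2\le\langle\LL u,u\rangle$ for $u\in\W_2$, in the sense of forms.
\item $\partial\Delta p=\LL\partial p$ for $p\in A$.
\item $R_j$ and $L_j$ are bounded on $L^2(M)$, $\xi_j\in M$, and \eqref{eq:adjoint} holds for all $a,b\in M$.
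\end{enumerate}
\end{lemma}

\begin{proof}
Coassociativity gives $\partial_kR_j=(\id\otimes R_j)\partial_k$ and $\partial_kL_j=(L_j\otimes\id)\partial_k$. Apply $\partial_k$ to \eqref{eq:adjoint} and collect the terms containing $\partial_kb$, $\partial_ka$, and $\partial_k\xi_j$. This gives
$$\partial_k\partial_j^*(a\otimes b)=(\partial_j^*\otimes\id)(a\otimes\partial_kb)+(\id\otimes\partial_j^*)(\partial_ka\otimes b)+a\cdot\partial_k\xi_j\cdot b,$$
which is \eqref{eq:div}. Hence $\|d^*u\|^2=2\re\langle d_1u,d_2u\rangle+\langle Ku,u\rangle$, and (i) follows by density. Statement (ii) follows from \eqref{eq:div} and $d_1d=d_2d$.

For a tensor $a\otimes1$, the cross term $\langle d_1u,d_2u\rangle$ vanishes. So $R_j^*a=\partial_j^*(a\otimes1)$ has norm at most $\sqrt\kappa\|a\|$, and likewise for $L_j^*$. Since $a\xi_j=R_j^*a+R_ja$, the vector $\xi_j$ is bounded. Finally, \eqref{eq:adjoint} extends to $M$ by Kaplansky's density theorem, applied first to $a$ and then to $b$.
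\end{proof}

\subsection{Regularity}

We need (ii) beyond polynomials. This is essentially due to Dabrowski \cite[Section 2]{Dab14}, and we include a direct proof.

\begin{lemma}\label{lem:reg}
Let $f\in\dom\Delta$. Then $\partial f$ lies in the form domain of $\LL$, with $\langle\LL\partial f,\partial f\rangle=\|\Delta f\|^2$, and
\begin{equation}\label{eq:intertwine}
\langle\partial f,\LL u\rangle=\langle\Delta f,\partial^*u\rangle\qquad(u\in\dom\LL).
\end{equation}
Each $d_l$ maps $\dom\Delta^{(k)}$ into $\W_{k+1}$.
\end{lemma}

\begin{proof}
We first show that $R_j$ preserves $\dom\Delta$. It is bounded on $H^1$, because $\partial R_j=(\id\otimes R_j)\partial$. For $a\in A$ we have $R_j^*a=a\xi_j-R_ja\in H^1$. Pairing the $j$-th entry of Lemma \ref{lem:div}(ii) with $a\otimes1$ gives
$$\langle\partial p,\partial R_j^*a\rangle=\langle\partial R_jp,\partial a\rangle+\langle(K\partial p)_j,a\otimes1\rangle.$$
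This extends to $p\in H^1$. If $p\in\dom\Delta$, the left side is $\langle R_j\Delta p,a\rangle$. So $|\langle\partial R_jp,\partial a\rangle|\le C_p\|a\|$, and $R_jp\in\dom\Delta$. The same holds for $L_j$.

Let $B=(1+\Delta)^{-1}M$. This is a $*$-invariant core for $\Delta$, and $b,\Delta b\in M$ for $b\in B$. For $a,b\in B$, the Leibniz rule and the reality of $\partial$ give
\begin{align*}
\re\langle ab,a\Delta b\rangle&=\|a\cdot\partial b\|^2+\tfrac12\langle\partial(a^*a),\partial(bb^*)\rangle,\\
\re\langle ab,(\Delta a)b\rangle&=\|\partial a\cdot b\|^2+\tfrac12\langle\partial(a^*a),\partial(bb^*)\rangle.
\end{align*}
Subtracting, we obtain $\|\partial(ab)\|\le C_b\|(1+\Delta)a\|$. Hence $ab\in H^1$ for all $a\in\dom\Delta$ and $b\in B$, and also $ba\in H^1$ by taking adjoints. Now \eqref{eq:adjoint} shows that $\partial^*u\in H^1$ for all $u$ in the algebraic tensor product $(B\otimes B)^n$, which is a core for $\LL$.

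For such $u$ and $p\in A$, Lemma \ref{lem:div}(ii) gives $\langle\partial p,\LL u\rangle=\langle\Delta p,\partial^*u\rangle=\langle\partial p,\partial\partial^*u\rangle$. The outer identity extends to $p\in H^1$. This proves \eqref{eq:intertwine} on the core, and then on $\dom\LL$ by Lemma \ref{lem:div}(i).

If $\Delta f\in H^1$, then \eqref{eq:intertwine} says that $\partial f\in\dom\LL$ and $\LL\partial f=\partial\Delta f$. So $\langle\LL\partial f,\partial f\rangle=\|\Delta f\|^2$. Such $f$ form a core for $\Delta$, and the identity extends to $\dom\Delta$ because the form is closed.

On algebraic tensor products of $\dom\Delta$ we now have
$$\langle\Delta^{(k+1)}d_lf,d_lf\rangle\le\|\Delta^{(k)}f\|^2+\kappa\|d_lf\|^2.$$
These tensors form a core for $\Delta^{(k)}$, which proves the last claim.
\end{proof}

\subsection{The curvature condition}

\begin{definition}
Let $0\le\lambda\le\frac13$ and $c>0$. We say that $X$ satisfies $(C_{\lambda,c})$ if $\lambda\Delta^{(2)}+K\ge c$ as forms.
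\end{definition}

Thus $(C_{0,c})$ holds when $K\ge c$.

\begin{lemma}\label{lem:curv}
If $K\ge-\varepsilon$ with $0\le5\varepsilon C_P<1$, then $(C_{1/3,c})$ holds with $c=\frac16(C_P^{-1}-5\varepsilon)$.
\end{lemma}

\begin{proof}
Let $u\in(A\otimes A)^n$, and put $\bar u=(\tau\otimes\tau)u\in\C^n$ and $Q=\langle\LL u,u\rangle$. The Poincar\'e inequality gives $Q\ge C_P^{-1}\|u-\bar u\|^2-\varepsilon\|u\|^2$. The element $\ell=\sum_j\bar u_j(X_j-\tau(X_j))$ satisfies $\langle\partial^*u,\ell\rangle=|\bar u|^2$ and $\|\ell\|^2\le C_P|\bar u|^2$. By Lemma \ref{lem:div}(i), $Q\ge C_P^{-1}|\bar u|^2$. Averaging the two bounds yields $\LL\ge\frac12(C_P^{-1}-\varepsilon)$. Now use $\frac13\Delta^{(2)}+K=\frac13\LL+\frac23K$.
\end{proof}

\section{CYCLIC JETS}\label{sec:jets}

\subsection{Rotation identities}

On $\HH^{\otimes k}$ put $g=\varrho d_1$. This operator splits the first factor and rotates the second piece to the front. Directly from the definitions,
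\begin{equation}\label{eq:rot}
\varrho^ld_l=g\varrho^{l-1}\qquad(1\le l\le k).
\end{equation}
Fix $k\ge1$. On $\HH^{\otimes(k+1)}$ put $K_\circ=\varrho(K\otimes\id)\varrho^{-1}$, which is $K$ acting on the last and the first factor. For $u\in\W_{k+1}$ and $v\in\HH^{\otimes(k+2)}$, define elements of $(\HH^{\otimes(k+2)})^{k+1}$ by
$$Tu=(d_1u,\dots,d_{k+1}u),\qquad Jv=(v,\dots,v).$$
On this space, $(\theta z)_{k+2-l}=\varrho^lz_l$ defines a selfadjoint unitary $\theta$. One may think of $z_l$ as a tensor on a circle in which the factors $1$ and $l+1$ are marked. Then $\theta$ exchanges the two marks.

\begin{lemma}\label{lem:rot}
Let $u\in\W_{k+1}$ and $v\in\W_{k+2}$. Then:
\begin{enumerate}
\item $k\|Pg^*u\|^2=\langle\theta Tu,Tu\rangle+\langle K_\circ u,u\rangle$.
\item $\langle\theta Tu,Jv\rangle=(k+1)\langle Pu,g^*v\rangle$.
\item $\langle\theta Jv,Jv\rangle=(k+2)\|Pv\|^2-\|v\|^2$.
\item If $f_k,f_{k+1},f_{k+2}$ are cyclic polynomial tensors with $k$, $k+1$, $k+2$ factors, then $\theta$ fixes $T(gf_k-f_{k+1})-J(gf_{k+1}-f_{k+2})$.
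\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:div}(i), $g^*$ is bounded on $\W_{k+1}$. So we may work with polynomial tensors.

(i) For $u=y_1\otimes\dots\otimes y_{k+1}$ we have $g^*u=d^*(y_{k+1}\otimes y_1)\otimes y_2\otimes\dots\otimes y_k$. If $2\le l\le k$, splitting $y_l$ commutes with merging $y_{k+1}$ and $y_1$. Hence
$$g\varrho^{l-1}g^*u=d_{k+2-l}^*\varrho^ld_lu.$$
For $l=1$, identity \eqref{eq:div} gives
$$gg^*u=d_{k+1}^*\varrho d_1u+d_1^*\varrho^{k+1}d_{k+1}u+K_\circ u.$$
The sum of these $k$ identities is $k\,gPg^*=T^*\theta T+K_\circ$.

(ii) By \eqref{eq:rot}, the left side is $\sum_{l=1}^{k+1}\langle g\varrho^{l-1}u,v\rangle$.

(iii) The left side is $\sum_{l=1}^{k+1}\langle\varrho^lv,v\rangle$.

(iv) Clearly $\theta$ fixes $Jf_{k+2}$. By \eqref{eq:rot}, it exchanges $Tf_{k+1}$ and $Jgf_{k+1}$. Finally, $\varrho^ld_lg=d_{k+2-l}g\varrho^{l-1}$ on polynomial tensors in $\HH^{\otimes k}$, for $1\le l\le k$. For $l\ge2$ this holds because two different factors are split, and for $l=1$ it is coassociativity. As $\theta$ is an involution, it follows that $\theta$ fixes $Tgf_k$.
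\end{proof}

\subsection{The weighted estimate}

The derivatives $f_k=d^{k-1}\D q$ of a cyclic gradient are cyclic and satisfy $gf_k=f_{k+1}$. We show that every approximate solution of these equations is close to one of this form.

\begin{proposition}\label{prop:key}
Assume $(C_{\lambda,c})$ and put $\gamma=2\lambda/(1-\lambda)\in[0,1]$. Let $m\ge1$, $s_1,\dots,s_{m-1}>0$ and $s_0=s_m=0$. Suppose that
$$\beta_k:=c+(k+1)s_k-(k+\gamma)s_{k-1}\ge0\qquad(1\le k\le m),$$
and put $w_k=(s_1\cdots s_{k-1})^{-1}$, so that $w_1=1$. Let $f_k\in\W_k$ be cyclic for $1\le k\le m$, and let $f_{m+1}=0$. Put $v_k=gf_k-f_{k+1}$. Then there is $q\in A$ of degree at most $m$ with
\begin{equation}\label{eq:key}
\sum_{k=1}^m\frac{w_k}k\|f_k-d^{k-1}\D q\|^2\le\sum_{k=1}^mw_k\Big(\frac{\|(1-P)v_k\|^2}c+\frac{\|Pv_k\|^2}{\beta_k}\Big),
\end{equation}
where $0/0$ is read as $0$.
\end{proposition}

\begin{proof}
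Consider the Hilbert spaces $\bigoplus_{k=1}^mP\HH^{\otimes k}$ and $\bigoplus_{k=1}^m\HH^{\otimes(k+1)}$, with squared norms $\sum_k\frac{w_k}k\|h_k\|^2$ and $\sum_kw_k\|u_k\|^2$. Components with an index outside $1,\dots,m$ are zero. Define an operator from the first space to the second by
$$(\nabla h)_k=gh_k-h_{k+1},\qquad\dom\nabla=\bigoplus_kP\W_k.$$
For cyclic $h,h'\in\W_k$, \eqref{eq:rot} gives
\begin{equation}\label{eq:form}
\langle gh,gh'\rangle=\frac1k\sum_l\langle d_lh,d_lh'\rangle.
\end{equation}
So $\nabla$ is closed, and cyclic polynomial tensors form a core.

\emph{Step 1: the kernel.} Let $\nabla h=0$. By \eqref{eq:rot}, $d_lh_k=h_{k+1}$ for all $l$. Let $e_l$ be the projection onto the constants in the $l$-th factor. If $h_{k+1}$ is polynomial, then so is $(1-e_l)h_k$, by \eqref{eq:poincare}. Hence so is
$$h_k=e_1\cdots e_kh_k+\sum_le_1\cdots e_{l-1}(1-e_l)h_k.$$
By downward induction, $h_1$ is polynomial and $h_k=d^{k-1}h_1$. Since $d^mh_1=0$, its degree is less than $m$. Since $dh_1$ is cyclic, \cite[Theorem 1.1]{MS} gives $h_1=\D q$, and we can take $q$ of degree at most $m$.

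\emph{Step 2: regularity.} Let $h\in\dom\nabla^*\nabla$ and $u=\nabla h$. Test $\nabla^*u$ against a vector with a single component $h'\in P\W_k$. As $h_{k+1}\in\W_{k+1}\subseteq\dom g^*$, we find $|\langle gh_k,gh'\rangle|\le C\|h'\|$. By \eqref{eq:form}, and since $P$ commutes with $\Delta^{(k)}$, it follows that $h_k\in\dom\Delta^{(k)}$. Lemma \ref{lem:reg} now shows that $u_k\in\W_{k+1}$.

Put $z_k=Tu_k-Ju_{k+1}$. We claim that $\theta z_k=z_k$. Indeed, let $\zeta$ be polynomial with $\theta\zeta=-\zeta$. The quantity $\langle u_k,T^*\zeta\rangle-\langle u_{k+1},J^*\zeta\rangle$ is continuous in $h\in\dom\nabla$ for the graph norm. By Lemma \ref{lem:rot}(iv), it vanishes for polynomial $h$. Hence $\langle z_k,\zeta\rangle=0$, and the claim follows.

\emph{Step 3: the Bochner identity.} Since $w_{k-1}=s_{k-1}w_k$ for $k\ge2$,
$$(\nabla^*u)_k=kP(g^*u_k-s_{k-1}u_{k-1}).$$
Expanding the squares with Lemma \ref{lem:rot}(i) and (ii), and shifting the index, we get
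\begin{multline*}
\|\nabla^*u\|^2=\sum_kw_k\Big(\langle\theta Tu_k,Tu_k\rangle-2\re\langle\theta Tu_k,Ju_{k+1}\rangle\\
+\langle K_\circ u_k,u_k\rangle+(k+1)s_k\|Pu_k\|^2\Big).
\end{multline*}
Complete the first two terms to $\langle\theta z_k,z_k\rangle=\|z_k\|^2$, using Lemma \ref{lem:rot}(iii). This gives
\begin{multline}\label{eq:bochner}
\|\nabla^*u\|^2=\sum_kw_k\Big(\|z_k\|^2+\langle K_\circ u_k,u_k\rangle\\
+s_{k-1}\|u_k\|^2+(k+1)(s_k-s_{k-1})\|Pu_k\|^2\Big).
\end{multline}
Keep only the entries $l=1$ and $l=k+1$ of $z_k$. From $\|a-b\|^2\ge\lambda\|a\|^2-\frac\lambda{1-\lambda}\|b\|^2$ we obtain
$$\|z_k\|^2\ge\lambda\big(\|d_1u_k\|^2+\|d_{k+1}u_k\|^2\big)-\gamma\|u_{k+1}\|^2.$$
These two derivatives act on the same two factors as $K_\circ$. So $(C_{\lambda,c})$ gives
$$\|z_k\|^2+\langle K_\circ u_k,u_k\rangle\ge c\|u_k\|^2-\gamma\|u_{k+1}\|^2.$$
Insert this in \eqref{eq:bochner} and shift the index in the term with $\gamma$. As $\gamma\le1$, the result is
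\begin{equation}\label{eq:coercive}
\|\nabla^*u\|^2\ge\sum_kw_k\big(c\|(1-P)u_k\|^2+\beta_k\|Pu_k\|^2\big).
\end{equation}

\emph{Step 4: duality.} Let $\Theta$ be the right side of \eqref{eq:key}, which we may assume finite. By the Cauchy--Schwarz inequality and \eqref{eq:coercive},
$$|\langle f,\nabla^*\nabla h\rangle|=|\langle v,u\rangle|\le\Theta^{1/2}\|\nabla^*\nabla h\|\qquad(h\in\dom\nabla^*\nabla).$$
The range of $\nabla^*\nabla$ is dense in $(\ker\nabla)^\perp$. Hence $\dist(f,\ker\nabla)^2\le\Theta$. By Step 1, this is \eqref{eq:key}.
\end{proof}

\section{THE CHARACTERIZATION OF GRADIENTS}\label{sec:char}

We first apply Proposition \ref{prop:key} to a jet with a single nonzero entry.

\begin{theorem}\label{thm:general}
Assume $(C_{\lambda,c})$. For $\omega\in(H^1)^n$ and $m\ge1$, there is $q\in A$ of degree at most $m$ such that
$$\|\omega-\D q\|^2\le\frac1c\|(1-P)d\omega\|^2+\frac1\beta\|Pd\omega\|^2.$$
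Here $\beta=cm$ if $\lambda=0$, and $\beta\ge c\log(m+1)$ in all cases. In particular,
\begin{equation}\label{eq:dist}
\dist(\omega,G(X))\le c^{-1/2}\|(1-P)d\omega\|.
\end{equation}
\end{theorem}

\begin{proof}
Put $s_m=0$, and define $s_{k-1}=(c+(k+1)s_k)/(k+\gamma)$ for $k=m,\dots,2$. Then $\beta_k=0$ for $k\ge2$, and $\beta:=\beta_1=c+2s_1$. Take $f_1=\omega$ and $f_k=0$ for $k\ge2$. Then $v_1=\varrho\,d\omega$ and $v_k=0$ for $k\ge2$, so \eqref{eq:key} gives the inequality.

If $\gamma=0$, then $ks_{k-1}=c+(k+1)s_k$, whence $2s_1=(m-1)c$. In general $s_{k-1}\ge s_k+c/(k+1)$, whence $\beta\ge c\sum_{k=1}^m1/k$. Letting $m\to\infty$ gives \eqref{eq:dist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
This is the case $\lambda=0$ of Theorem \ref{thm:general}. The last claim follows because $\xi$ satisfies \eqref{eq:int}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
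Condition (ii) holds for cyclic gradients of polynomials and passes to $L^2$-limits. So (i) implies (ii).

Assume (ii). It says that $\langle\omega,d^*\Omega\rangle=0$ for all polynomial $\Omega$ with $\varrho\Omega=-\Omega$. By Lemma \ref{lem:div}(i), this extends to all such $\Omega\in\W_2$. For $\delta>0$, put
$$\omega_\delta=(1+\delta\Delta)^{-1}\omega,\qquad\Omega=(1+\delta\Delta^{(2)})^{-1}(1-P)d\omega_\delta.$$
Then $\varrho\Omega=-\Omega$, and \eqref{eq:intertwine} gives
$$0=\langle\omega,d^*\Omega\rangle=\langle d\omega_\delta,(1+\delta\LL)\Omega\rangle=\|(1-P)d\omega_\delta\|^2+\delta\langle d\omega_\delta,K\Omega\rangle.$$
Therefore
$$\|(1-P)d\omega_\delta\|\le\delta\kappa\|d\omega_\delta\|\le\kappa\sqrt\delta\,\|\omega\|.$$
By Lemma \ref{lem:curv} and \eqref{eq:dist}, $\dist(\omega_\delta,G(X))\to0$ as $\delta\to0$. Since $\omega_\delta\to\omega$, we get (i). Finally, $\xi$ satisfies (ii) by \cite[Lemma 36]{Dab14}.
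\end{proof}

\begin{remark}
The vectors $\eta\perp G(X)$ are the divergence-free fields of \cite{Voi02,IM23}. Under $(C_{\lambda,c})$, inequality \eqref{eq:dist} and the Riesz theorem show that each of them is a curl. That is, $\eta=d^*\Omega$ for some $\Omega$ with $\varrho\Omega=-\Omega$ and $\|\Omega\|\le c^{-1/2}\|\eta\|$.
\end{remark}

\section{SEMICIRCULAR PERTURBATIONS}\label{sec:heat}

Now let $X$ be any selfadjoint tuple. Let $(S_t)$ be an $n$-dimensional free Brownian motion free from $X$. Put $Y_t=X+S_t$, and let $E_t$ be the conditional expectation onto $W^*(Y_t)$.

We use the following facts from \cite[Sections 3 and 6]{Voi98}. For $t>0$, the tuple $Y_t$ has a conjugate system $\xi^t$. If $r<t$ and $\xi^r$ exists, then $\xi^t=E_t\xi^r$. The free Fisher information $\Phi(t)=\|\xi^t\|^2$ is nonincreasing and right continuous on $[0,\infty)$.

\subsection{The Wick expansion}

\begin{lemma}\label{lem:wick}
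For $0\le r\le t$, there is a linear bijection $U=U_{r,t}$ of $A$ with $\partial U=(U\otimes U)\partial$ and $E_rp(Y_t)=(Up)(Y_r)$, such that
\begin{equation}\label{eq:wick}
\|p(Y_t)\|^2=\sum_{k\ge0}(t-r)^k\|(\partial^kUp)(Y_r)\|^2.
\end{equation}
We have $U_{0,r}U_{r,t}=U_{0,t}$. Applied entrywise, $U$ and $U^{-1}$ preserve cyclic gradients.
\end{lemma}

\begin{proof}
For a monomial $p$, let $Up$ be the sum, over all noncrossing pairings of subsets of its letters, of the following terms. Paired letters must be equal, and each pair contributes a factor $t-r$. The unpaired letters in each enclosed region contribute the trace of their product at $Y_r$. The outer unpaired letters are kept.

By the free Wick formula \cite{BS98}, the component of $p(Y_t)$ in the $k$-th chaos of $S_t-S_r$ over $W^*(Y_r)$ is $(t-r)^{k/2}(U^{\otimes(k+1)}\partial^kp)(Y_r)$. Differentiating at an outer letter cuts a pairing into two independent ones, so $\partial U=(U\otimes U)\partial$. This proves \eqref{eq:wick} and the formula for $E_r$.

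The map $U$ is bijective, since $Up-p$ has lower degree than $p$. By induction on the degree, it is determined by $\partial U=(U\otimes U)\partial$ and $\tau((Up)(Y_r))=\tau(p(Y_t))$. This gives the composition rule. Both $U$ and $U^{-1}$ preserve \eqref{eq:int}, so the last claim follows from \cite[Theorem 1.1]{MS}.
\end{proof}

The second assertion of the next lemma is due to Dabrowski \cite{Dab14b}.

\begin{lemma}\label{lem:ae}
If $\Phi(r)<\infty$, then $E_r\xi^t\to\xi^r$ as $t\downarrow r$. For almost every $r>0$, the entries of $\xi^r$ lie in the space $H^1$ of $Y_r$.
\end{lemma}

\begin{proof}
We have $\langle E_r\xi^t,\xi^r\rangle=\Phi(t)$, and therefore
$$\|\xi^r-E_r\xi^t\|^2+\big(\|\xi^t\|^2-\|E_r\xi^t\|^2\big)=\Phi(r)-\Phi(t).$$
Both summands are nonnegative, so the first claim follows from right continuity. Approximate $\xi^t$ by polynomials and use \eqref{eq:wick}. This shows that $E_r\xi^t\in(H^1)^n$, and that the second summand is at least $(t-r)\|dE_r\xi^t\|^2$. If $\Phi$ is differentiable at $r$, then $dE_r\xi^t$ stays bounded as $t\downarrow r$. Hence $\xi^r\in(H^1)^n$.
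\end{proof}

\subsection{Log-concave tuples}

\begin{lemma}\label{lem:runge}
Let $X$ be log-concave and $0\le r<t$. Suppose that $\zeta$ has entries in the space $H^1$ of $Y_t$ and satisfies \eqref{eq:int}. Then $E_r\zeta\in G(Y_r)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:curv} and the bound on $C_P$, the tuples approximating $X$ satisfy $(C_{1/3,c})$ with a common $c>0$. We first note that \eqref{eq:key}, with $\gamma=1$ and all $\beta_k>0$, then holds for $X$ whenever the $f_k$ are polynomial. Indeed, the right side is continuous in the moments. The left side is a quadratic function on the finite-dimensional space of all $\D q$ with $\deg q\le m$, and its coefficients are continuous in the moments. Its quadratic part is positive definite for every tuple, because the highest nonzero derivative of $\D q$ is a constant tensor. So its minimum is continuous as well.

Choose $p_\nu\in A^n$ with $p_\nu(Y_t)\to\zeta$ in $H^1$, and put $\omega_\nu=U_{0,t}p_\nu$. By \eqref{eq:wick}, the tensors $d^{k-1}\omega_\nu$, evaluated at $X$, converge to some $F_k\in\HH^{\otimes k}$. More precisely,
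$$\sum_kt^{k-1}\|d^{k-1}\omega_\nu-F_k\|^2\to0,\qquad\sum_kt^{k-1}\|F_k\|^2=\|\zeta\|^2.$$
Each $F_k$ is cyclic. To see this for $k\ge2$, apply \eqref{eq:wick} in both factors to $((1-\varrho)dp_\nu)(Y_t)$, which tends to $0$. We get
$$(1-\varrho^{-1})d^{k-1}\omega_\nu=(\id\otimes d^{k-2})(1-\varrho)d\omega_\nu\to0.$$

Fix $t_0\in(r,t)$ and an integer $l\ge1$. Put $s_k=1/t_0$ for $1\le k\le l$, and
$$s_k=\max\Big(s_{k-1}-\frac c{2(k+1)},\,0\Big)\qquad(k>l).$$
As the harmonic series diverges, there is a first $m>l$ with $s_m=0$. Then $\beta_k\ge c/2$ and $w_k\ge t_0^{k-1}$ for all $k\le m$, and $w_l=t_0^{l-1}$.

Let $f_k^\nu=Pd^{k-1}\omega_\nu$ for $k\le l$, and $f_k^\nu=0$ for $k>l$. By \eqref{eq:rot} and coassociativity,
$$gf_k^\nu=\frac1k\sum_{j=1}^k\varrho^jd^k\omega_\nu\to F_{k+1}\qquad(k\le l).$$
So $v_k^\nu=gf_k^\nu-f_{k+1}^\nu$ tends to $0$ for $k\ne l$, and $v_l^\nu\to F_{l+1}$. Put $C=\sup_{k\ge1}k(r/t_0)^{k-1}$. Then \eqref{eq:key} provides $q_\nu$ with
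$$\limsup_\nu\sum_kr^{k-1}\|f_k^\nu-d^{k-1}\D q_\nu\|^2\le\frac{2C}c\,t_0^{l-1}\|F_{l+1}\|^2.$$

By Lemma \ref{lem:wick}, $U_{0,r}^{-1}\D q_\nu$ is a cyclic gradient, and
$$\|E_rp_\nu(Y_t)-(U_{0,r}^{-1}\D q_\nu)(Y_r)\|^2=\sum_kr^{k-1}\|d^{k-1}(\omega_\nu-\D q_\nu)\|^2.$$
Letting $\nu\to\infty$, we conclude that
$$\dist(E_r\zeta,G(Y_r))^2\le2\sum_{k>l}r^{k-1}\|F_k\|^2+\frac{4C}c\,t_0^{l-1}\|F_{l+1}\|^2.$$
Since $r<t_0<t$, the right side tends to $0$ as $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
Let $r\ge0$ with $\Phi(r)<\infty$. By Lemma \ref{lem:ae} and \cite[Lemma 36]{Dab14}, Lemma \ref{lem:runge} applies to $\zeta=\xi^t$ for almost every $t>r$. Thus $E_r\xi^t\in G(Y_r)$ for these $t$. Letting $t\downarrow r$ gives $\xi^r\in G(Y_r)$.
\end{proof}

\section{LIMITATIONS OF THE INTEGRABILITY CONDITION}\label{sec:limits}

The obstruction in part (i) of Proposition \ref{prop:limits} is a free version of the form $dz/z$ on an annulus.

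\begin{proof}[Proof of Proposition \ref{prop:limits}]
(i) Let $Z=X_1+iX_2=uW^{1/2}$, where $u$ is a Haar unitary free from $W$, and $W$ is free Poisson with rate $2$. The spectrum of $W$ lies in a compact subinterval of $(0,6)$. The operator $Z$ is the limit of the random matrices in $M_k(\C)$ with density proportional to
$$\det(Z^*Z)^k\exp(-k\operatorname{Tr}Z^*Z).$$
Their polar parts are an independent Haar unitary and the square root of a Wishart matrix with $2k$ degrees of freedom. Each negative moment of this Wishart matrix stays bounded as $k\to\infty$. So integration by parts passes to the limit, and gives
$$\xi_1=2X_1-Z^{-1}-(Z^*)^{-1},\qquad\xi_2=2X_2-iZ^{-1}+i(Z^*)^{-1}.$$
The series $Z^{-1}=\frac16\sum_{k\ge0}(1-\frac16Z^*Z)^kZ^*$ and its derivatives converge in operator norm. Hence $Z^{-1}\in H^1$, with
$$\partial_1Z^{-1}=-Z^{-1}\otimes Z^{-1},\qquad\partial_2Z^{-1}=-iZ^{-1}\otimes Z^{-1}.$$
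So $\xi$ is Lipschitz, and $\omega=(Z^{-1},iZ^{-1})$ satisfies \eqref{eq:int}.

The $*$-distribution of $e^{i\varphi}Z$ does not depend on $\varphi$. Differentiating at $\varphi=0$ gives $\tau(X_1\D_2q-X_2\D_1q)=0$ for all $q\in A$. But $\tau(X_1\omega_2-X_2\omega_1)=\tau(iZZ^{-1})=i$. Therefore $\omega\notin G(X)$.

(ii) Let $X$ have finite free Fisher information. By Lemma \ref{lem:ae} and the hypothesis, $\xi^t\in G(Y_t)$ for almost every $t>0$. By Lemma \ref{lem:wick}, $E_0$ maps $G(Y_t)$ into $G(X)$. Hence $\xi=\lim_{t\downarrow0}E_0\xi^t$ lies in $G(X)$.
\end{proof}

\begin{thebibliography}{MSW17}
\bibitem[BS98]{BS98} P. Biane and R. Speicher, \emph{Stochastic calculus with respect to free Brownian motion and analysis on Wigner space}, Probab. Theory Related Fields 112 (1998).
\bibitem[CDG01]{CDG01} T. Cabanal-Duvillard and A. Guionnet, \emph{Large deviations upper bounds for the laws of matrix-valued processes and non-communicative entropies}, Ann. Probab. 29 (2001).
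\bibitem[CDG03]{CDG03} T. Cabanal-Duvillard and A. Guionnet, \emph{Discussions around Voiculescu's free entropies}, Adv. Math. 174 (2003).
\bibitem[CFM04]{CFM04} D. Cordero-Erausquin, M. Fradelizi, and B. Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. 214 (2004).
\bibitem[Dab14]{Dab14} Y. Dabrowski, \emph{A free stochastic partial differential equation}, Ann. Inst. Henri Poincar\'e Probab. Stat. 50 (2014).
\bibitem[Dab14b]{Dab14b} Y. Dabrowski, \emph{Time reversal of free diffusions I}, preprint (2014).
\bibitem[DL92]{DL92} E. B. Davies and J. M. Lindsay, \emph{Non-commutative symmetric Markov semigroups}, Math. Z. 210 (1992).
\bibitem[Die26a]{Die26a} C.-P. Diez, \emph{Obata's rigidity theorem in free probability}, arXiv:2603.05466.
\bibitem[Die26b]{Die26b} C.-P. Diez, \emph{Convexity, the spectrum of free Laplacians and geometric consequences: a free KLS bound}, arXiv:2610.22109.
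\bibitem[H\"or90]{Hor} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.
\bibitem[IM23]{IM23} H. Ito and A. Miyagawa, \emph{A note on free divergence-free vector fields}, arXiv:2311.15550.
\bibitem[Jek20]{Jek20} D. Jekel, \emph{An elementary approach to free entropy theory for convex potentials}, Anal. PDE 13 (2020).
\bibitem[MS19]{MS} T. Mai and R. Speicher, \emph{A note on the free and cyclic differential calculus}, arXiv:1910.07570.
\bibitem[MSW17]{MSW17} T. Mai, R. Speicher, and M. Weber, \emph{Absence of algebraic relations and of zero divisors under the assumption of full non-microstates free entropy dimension}, Adv. Math. 304 (2017).
\bibitem[MiS23]{MiS23} A. Miyagawa and R. Speicher, \emph{A dual and conjugate system for the $q$-Gaussians for all $q$}, Adv. Math. 413 (2023).
\bibitem[Voi98]{Voi98} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory V}, Invent. Math. 132 (1998).
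\bibitem[Voi00]{Voi00} D. Voiculescu, \emph{A note on cyclic gradients}, Indiana Univ. Math. J. 49 (2000).
\bibitem[Voi02]{Voi02} D. Voiculescu, \emph{Cyclomorphy}, Int. Math. Res. Not. (2002).
\end{thebibliography}

\end{document}
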